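\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Hadron Masses and Hadron Binding in Strong Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest hadron energies in a strong magnetic field are determined in a translation-invariant relativistic quark model with color-exchange confinement. A counting rule gives the exact coefficient of $\sqrt{eB}$ for any number of quarks and any angular momentum and parity. Five of the seven baryon channels previously predicted to grow as $\sqrt{eB}$ have finite limits. For spin-independent forces, the $\Delta^{++}$, $p$, $n$ and $\Delta^-$ masses approach a common limit as $\ln B/B$, with coefficients in the ratio $6:7:8:12$. We also prove that, in this model, every tetraquark, pentaquark and dibaryon flavor content is bound in a strong enough field. In particular, the charged pion channel has bound states that lie below the $\rho^+\pi^0$ threshold by a field-independent margin. With one quark-antiquark pair included, no pseudoscalar, vector, octet or decuplet channel grows as $\sqrt{eB}$.
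\end{abstract}

\maketitle

\section{Introduction}

A magnetic field with $eB\gg\Lambda_{\rm QCD}^2$ resolves the quarks inside a hadron and rearranges the spectrum of QCD. Lattice simulations can follow this change. Quenched calculations found a charged pion energy that rises with the field \cite{hid13,bal18}. With dynamical quarks, the charged pion and kaon energies instead level off or decrease \cite{din21,din26}.

Taya \cite{tay15} gave a prediction for all pseudoscalar and vector mesons and all octet and decuplet baryons by adding the energies of independent $s$-wave quarks. Each quark whose magnetic moment opposes the field costs $\sqrt{2|qB|}$. The masses of $\pi^\pm$, $K^\pm$, the neutral vector mesons and seven baryons then grow without bound. Later work has developed in three directions. (i) Interacting quark models have been applied to mesons \cite{and17,hat16,koj21,koj26a} and to particular baryons \cite{and14,cao25}. References~\cite{hat16,koj21,koj26a} showed that orbital excitations of mesons within the lowest Landau level (LLL) cost little energy. (ii) The turnover of the pion energy has been attributed to $\pi$-$\rho$ mixing \cite{wan26}. (iii) Kojo \cite{koj26b} proposed that the $\pi^+$ becomes a $\rho^+\pi^0$ molecule. His Born-Oppenheimer analysis gives binding if an unspecified meson-meson potential is attractive on average, and it allows a scattering regime otherwise. In related work, Sazdjian \cite{saz25} found a tetraquark with four distinct flavors by unitarizing large-$N_c$ amplitudes of two-dimensional QCD.

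The aim of this paper is to settle, within an interacting quark model, which masses grow and whether such molecules bind. We obtain an exact growth law for any quark content, which changes the baryon spectrum of Ref.~\cite{tay15}, and the leading splittings of the lightest states. We then derive the binding conjectured in Ref.~\cite{koj26b} from the quark Hamiltonian. The proof includes the Pauli principle, assumes nothing about the force between hadrons, and covers meson-baryon and baryon-baryon systems as well. All results are statements about the model as $B\to\infty$.

\section{Model Description}

Three features that a sum of single-quark energies omits turn out to decide the spectrum.

(a) {\it Translation invariance}: Quarks are confined to one another. The relative motion of their guiding centers carries angular momentum at no kinetic cost, and its sense of rotation depends on the charges.

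(b) {\it Conserved quantum numbers}: Tensor forces do not conserve the quark spin. A channel is specified by its flavor, its angular momentum $j$ along the field and its parity $P$. We call the lowest energy in a channel its mass, since this energy governs a generic Euclidean correlator at long times.

(c) {\it Color exchange}: Two overlapping color singlets can pass virtually into a pair of color octets.

\subsection{Hamiltonian}

Consider $N$ constituents in a color singlet, $\bar N$ of them antiquarks. They have masses $m_i\ge0$, charges $q_i$ of sign $\tau_i$, spins $s_i=\pm1$ along $\bm B=B\bm e_z$, and color generators $F_i$. Their separations are $\bm x_{ik}=(\bm r_{ik},z_{ik})$. States are antisymmetric under the group $\mathcal G$ of permutations of identical constituents. We take $H=T+V$, in the spirit of Ref.~\cite{god85}, with
\begin{align}
T&=\sum_i\sqrt{m_i^2+(\bm p_i-q_i\bm A(\bm x_i))^2-q_iBs_i},\nonumber\\
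V&=-\frac34\sum_{i<k}F_i\cdot F_k\,[v(\bm x_{ik})+w_{ik}(\bm x_{ik})],\qquad
v=\sqrt{\sigma_\perp^2r^2+\sigma_\parallel^2z^2}. \label{H}
\end{align}
All parameters are independent of $B$, and $\sigma_\perp,\sigma_\parallel>0$.

The term $w_{ik}$ is a flavor-dependent Hermitian matrix in the two spins. It may contain smeared Coulomb, hyperfine and tensor forces. We require it to be bounded, Lipschitz, even in $\bm x$, and invariant under rotations about $\bm B$ and under exchange of identical constituents. Let $\bar w_{ik}$ be its diagonal element for aligned spins, $s_i=\tau_i$ and $s_k=\tau_k$. We assume that the aligned potential is lowest on the axis:
\begin{equation}
v(\bm r,z)+\bar w_{ik}(\bm r,z)\ \ge\ u_{ik}(z)\equiv\sigma_\parallel|z|+\bar w_{ik}(\bm 0,z). \label{axis}
\end{equation}
This holds, for example, for $w=0$ and for a smeared Coulomb attraction. Below, $C$ denotes constants independent of $B$.

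The potential is bounded below. To see this, let $K(|\bm y|)$ be the autocorrelation of a smooth radial function on $\mathbb R^3$, with $K(0)=1$ and $K=0$ for $|\bm y|\ge1$. By scaling, $v=c_0\int_0^\infty[1-K(v/s)]\,ds$ with $c_0>0$. Since $\sum_iF_i=0$ on singlets, the confining part of $V$ equals
\begin{equation}
\frac{3c_0}{8}\int_0^\infty ds\sum_{i,k}F_i\cdot F_k\,K\big(v(\bm x_{ik})/s\big). \label{pos}
\end{equation}
The integrand is nonnegative because $K$ is a positive-definite function. Hence $V\ge-C$.

\subsection{Quantum numbers}

Write $x_i+iy_i$ as a guiding center $Z_i$ plus a cyclotron coordinate. The latter is $\sqrt{2/|q_i|B}$ times an oscillator operator, $a_i$ for $q_i>0$ and $a_i^\dagger$ for $q_i<0$. Then $[Z_i^\dagger,Z_k]=2\delta_{ik}/(q_iB)$, the Landau level is $\nu_i=a_i^\dagger a_i+(1-\tau_is_i)/2$, and
\begin{equation}
T=\sum_i\sqrt{m_i^2+p_{iz}^2+2|q_i|B\nu_i},\qquad
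J_z=\sum_i\Big[\frac{q_iB}{4}\{Z_i,Z_i^\dagger\}-\tau_i\nu_i\Big].
\end{equation}

Let $N_\pm$ be the numbers of positive and negative charges, $Q=\sum_iq_i$, and $S=(N_+-N_-)/2$. Any real basis that diagonalizes the quadratic form $\sum_iq_ic_i^2$ on $\mathbb R^N$ turns the $Z_i$ into independent oscillators $b_\alpha$. A mode on which the form has sign $\tau'_\alpha$ contributes $\tau'_\alpha(n_\alpha+\frac12)$ to $J_z$, where $n_\alpha=b_\alpha^\dagger b_\alpha$. We use the relative modes within the positive group, those within the negative group, and the rigid displacements of the two groups. The center of mass is removed as usual \cite{avr78}:
\begin{itemize}
\item If $Q\ne0$, the overall translation is a mode of sign ${\rm sgn}\,Q$. It does not occur in $H$, and we put it in its ground state. If both groups are present, one {\it dipole mode} of the opposite sign remains.
\item If $Q=0$, the two rigid displacements are described by the conserved pseudomomentum, which we set to zero. The charge-weighted guiding centers of the two groups then coincide and contribute nothing to $J_z$.
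\end{itemize}
We also set $\sum_ip_{iz}=0$. The numbers of internal modes of each sign are
\begin{equation}
(d_+,d_-)=\begin{cases}(N_+-1,\ N_-),&Q>0,\\ (N_+-1,\ N_--1),&Q=0,\\ (N_+,\ N_--1),&Q<0.\end{cases}
\end{equation}
Let $\zeta=\pm1$ be the parity under reversal of all $z_i$. The conserved quantum numbers are
\begin{equation}
j=S+\sum_\alpha\tau'_\alpha n_\alpha-\sum_i\tau_i\nu_i,\qquad
P=\zeta\,(-1)^{\bar N+\sum_\alpha n_\alpha+\sum_ia_i^\dagger a_i}. \label{jP}
\end{equation}
The mass $M_{j,P}(B)$ is the bottom of the spectrum of $H$ at fixed $j$ and $P$. Let $\Pi$ project on the LLL, where all $\nu_i=0$. There, Eq.~(\ref{jP}) gives
\begin{equation}
\zeta=P\,(-1)^{\bar N+j-S}. \label{zeta}
\end{equation}

\subsection{Reduction to one dimension}

As for atoms in strong fields \cite{bru05}, the low-lying states are governed by a one-dimensional Hamiltonian,
\begin{equation}
h=T_\parallel+U,\qquad T_\parallel=\sum_i\sqrt{m_i^2+p_{iz}^2},\qquad
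U=-\frac34\sum_{i<k}F_i\cdot F_k\,u_{ik}(z_{ik}).
\end{equation}
We need one estimate in each direction.

Each $\bm r_{ik}$ is $B^{-1/2}$ times a fixed linear combination of oscillator operators. Let $\Psi$ be a fixed finite sum of products of an LLL occupation-number state and a function of color and the $z_i$. On $\Psi$ we have $T=T_\parallel$, and the spins are aligned. Since the potentials are Lipschitz,
\begin{equation}
\langle\Psi|H|\Psi\rangle=\langle\Psi|h|\Psi\rangle+O(B^{-1/2}). \label{up}
\end{equation}

For the other direction, put $G=\sum_i\sqrt{2|q_i|B\nu_i}$, so that $G\ge\sqrt{2eB/3}\,(1-\Pi)$. For $0<\varepsilon\le1$, the Cauchy-Schwarz and triangle inequalities give
\begin{equation}
(1-\varepsilon)T_\parallel+\sqrt\varepsilon\,G\ \le\ T\ \le\ T_\parallel+G. \label{T}
\end{equation}
In a meson or a baryon, $-\frac34F_i\cdot F_k$ is the positive number $\kappa=1$ or $\kappa=\frac12$. The bounded matrix $w_{ik}-\bar w_{ik}$ has zero expectation for aligned spins, so it is at least $-\varepsilon-C\varepsilon^{-1}(1-\Pi)$. Combining this with Eqs.~(\ref{axis}) and (\ref{T}), for any $\varepsilon$ and $\Lambda$ and all large enough $B$,
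\begin{equation}
H\ \ge\ (1-\varepsilon)h-C\varepsilon+\Lambda(1-\Pi)\qquad\text{(mesons and baryons)}. \label{low}
\end{equation}
This inequality uses neither the statistics nor the values of the conserved quantities.

For a meson or a baryon, $h$ has discrete spectrum at zero total momentum. We use the standard consequences of the Feynman-Kac formula for relativistic kinetic energies \cite{car90}. The ground state $\phi$, taken without symmetry constraints, is unique and is bounded below by a positive constant on compact sets. It is therefore even and symmetric in identical quarks. Its energy $E^0$ also bounds $h$ from below at nonzero total momentum, because the kernel of $e^{-th}$ there is dominated in modulus by the kernel at zero momentum.

\section{Hadron Masses}

\subsection{Which masses grow}

{\bf Result 1.} {\it For any color-singlet content and any fixed $j$ and $P$,
\begin{equation}
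M_{j,P}(B)=\gamma\sqrt B+O(1).
\end{equation}
Here $\gamma=0$ if $j=S$, or if $j>S$ and $d_+\ge1$, or if $j<S$ and $d_-\ge1$. Otherwise $\gamma=\sqrt{2q_*|j-S|}$, where $q_*$ is the smallest $|q_i|$ among the charges with the sign of $S-j$. For a meson or a baryon with $\gamma=0$, the mass converges to the lowest eigenvalue of $h$ on the LLL states of the channel.}

{\it Proof.} We first show that the minimum of $G$ at fixed $j$ is $\gamma\sqrt B$. In the three cases with $\gamma=0$, Eq.~(\ref{jP}) has a solution with all $\nu_i=0$. Suppose instead that $j<S$ and $d_-=0$. Then $N_-\le1$, so a positive charge is present, and Eq.~(\ref{jP}) forces $\sum_{\tau_i=+}\nu_i\ge S-j$. Subadditivity of the square root gives $G\ge\sqrt{2q_*B(S-j)}$. Equality holds when one constituent of charge $q_*$ carries all the excitation. The case $j>S$, $d_+=0$ is the same with signs reversed. The lower bound follows from $H\ge G-C$.

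For the upper bound, take a minimizing oscillator and spin state. Multiply it by a color singlet and by a smooth function of the relative $z$ coordinates. Support this function near a point whose images under $\mathcal G$ and reflection are all distinct. Such points exist: $\mathcal G$ is trivial for $N=2$, and no permutation acts as the reflection for $N\ge3$. Projecting on antisymmetric states of parity $P$ then gives a nonzero state with the same value of $G$. By Eq.~(\ref{T}), its energy is at most $\gamma\sqrt B+C$.

The last statement follows from Eqs.~(\ref{up}) and (\ref{low}), since $h$ commutes with $\Pi$. \hfill$\Box$

\begin{table}[t]
\caption{Masses as $B\to\infty$ for valence quark content. The values of $j$ are those of the spin configurations in Ref.~\cite{tay15}. Antiparticles follow by $j\to-j$. Flavor-neutral mesons are unmixed $f\bar f$ states, with $\rho^0$ and $\omega$ represented by $d\bar d$. The $\Lambda$ and $\Sigma^0$ share one channel. The levels $E^0$, $E^-$ and $E^-_a$ depend on the flavor content.}\label{tab}
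\begin{ruledtabular}
\begin{tabular}{lccccc}
Channel & $j,\ P$ & $S$ & $(d_+,d_-)$ & Ref.~\cite{tay15} & This work\\ \hline
$\pi^0,\eta,\eta',K^0$ & $0,\ -$ & $0$ & $(0,0)$ & finite & $E^0$\\
$\rho^+,K^{*+}$ & $1,\ -$ & $1$ & $(1,0)$ & finite & $E^0$\\
$\pi^+,K^+$ & $0,\ -$ & $1$ & $(1,0)$ & $\sqrt{2eB/3}$ & $\sqrt{2eB/3}$\\
$\rho^0,\omega,\phi,K^{*0}$ & $\pm1,\ -$ & $0$ & $(0,0)$ & $\sqrt{2eB/3}$ & $\sqrt{2eB/3}$\\ \hline
$\Delta^{++}$ & $3/2,\ +$ & $3/2$ & $(2,0)$ & finite & $E^0$\\
$p,\Sigma^+$ & $1/2,\ +$ & $1/2$ & $(1,1)$ & finite & $E^0$\\
$\Delta^+,\Sigma^{*+}$ & $3/2,\ +$ & $1/2$ & $(1,1)$ & $\sqrt{2eB/3}$ & $E^-$\\
$n,\Lambda/\Sigma^0,\Xi^0$ & $-1/2,\ +$ & $-1/2$ & $(0,1)$ & finite & $E^0$\\
$\Sigma^{*0}$ & $-3/2,\ +$ & $-1/2$ & $(0,1)$ & $\sqrt{4eB/3}$ & $E^-$\\
$\Delta^0,\Xi^{*0}$ & $-3/2,\ +$ & $-1/2$ & $(0,1)$ & $\sqrt{4eB/3}$ & $E^-_a$\\
$\Delta^-,\Sigma^{*-},\Xi^{*-},\Omega^-$ & $-3/2,\ +$ & $-3/2$ & $(0,2)$ & finite & $E^0$\\
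$\Sigma^-,\Xi^-$ & $-1/2,\ +$ & $-3/2$ & $(0,2)$ & $\sqrt{2eB/3}$ & $\sqrt{2eB/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} applies this rule. In the rows with $j=S$, Eq.~(\ref{zeta}) gives $\zeta=+$. The oscillator vacuum times $\phi$ is then an allowed state, and the limit is $E^0$.

For $\Delta^+$, $\Sigma^{*+}$, $\Sigma^{*0}$, $\Delta^0$ and $\Xi^{*0}$, a guiding-center quantum replaces the spin flip, and Eq.~(\ref{zeta}) requires $\zeta=-$. Let $E^->E^0$ be the lowest odd level of $h$.
\begin{itemize}
\item The $\Sigma^{*0}$ has no identical quarks, so its limit is $E^-$.
\item In $\Delta^+$ and $\Sigma^{*+}$, the $uu$ mode has one more quantum than the dipole mode. Both exchange symmetries occur, so the limit is again $E^-$.
\item In $\Delta^0$ and $\Xi^{*0}$, the identical pair has exactly one quantum. The limit is $E^-_a\ge E^-$, the lowest odd level that is antisymmetric in the positions of that pair.
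\end{itemize}
The spin-flipped configurations of Ref.~\cite{tay15} are thus not the lowest states of these five channels. For example, $\Xi^{*0}$ and $\Sigma^{*0}$ are the heaviest strange baryons in that work, whereas here they fall below the valence $\Xi^-$ and $\Sigma^-$.

\subsection{Splittings of the lightest states}

Now take $w=0$ and $m_u=m_d$. The operator $h$ is then the same for all light baryons, and likewise for all light mesons. Let $D(z)$ be the probability density of a separation $z_{ik}$ in $\phi$.

{\bf Result 2.} {\it We have $0<D(0)<\infty$, and
\begin{equation}
M=E^0+[c+o(1)]\,\mu(B),\qquad
\mu(B)=\frac{\kappa\,\sigma_\perp^2D(0)}{2\sigma_\parallel}\,\frac{\ln(eB/\sigma_\parallel)}{eB}.
\end{equation}
The coefficients are $c=3,6,9$ for $\pi^0_u=u\bar u$, $\pi^0_d=d\bar d$, $\rho^+$, and $c=18,21,24,36$ for $\Delta^{++}$, $p$, $n$, $\Delta^-$.}

{\it Proof.} Since $U$ is Lipschitz, a translate $\phi_a$ obeys $\|(h-E^0)\phi_a\|\le C|a|$. The spectral gap and $\langle\phi|\phi_a\rangle>0$ give $\|\phi_a-\phi\|\le C|a|$. Thus $\phi$ has a square-integrable gradient, and $D$ is bounded and continuous. Positivity of $\phi$ gives $D(0)>0$.

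Write $H=T+U+W$, where $W=\kappa\sum_{i<k}[v(\bm x_{ik})-\sigma_\parallel|z_{ik}|]\ge0$. The average of $W$ in $\phi$ is $\kappa\sum_{i<k}Y(r_{ik})$, with
\begin{equation}
Y(r)=\int dz\,\frac{\sigma_\perp^2r^2D(z)}{v(r,z)+\sigma_\parallel|z|}
=[1+o(1)]\,\frac{\sigma_\perp^2D(0)}{\sigma_\parallel}\,r^2\ln\frac1{\sqrt{\sigma_\parallel}\,r}\qquad(r\to0). \label{Y}
\end{equation}
Also $Y(r)\le Cr^2(1+|\ln\sqrt{\sigma_\parallel}\,r|)$ for all $r$. Put $\mathcal R=eB\sum_{i<k}r_{ik}^2$. By dominated convergence, the oscillator vacuum times $\phi$ has energy $E^0+[\langle\mathcal R\rangle+o(1)]\mu$.

The commutators of the $Z_i$ fix $\langle\mathcal R\rangle$. For a meson with charges $q,q'$,
\begin{equation}
B\langle r^2\rangle=\frac1{|q|}+\frac1{|q'|}+\Big|\frac1q+\frac1{q'}\Big|,
\end{equation}
which gives $3,6,9$. For a baryon with charges $q,q,q'$, set $\bm\lambda=\bm r_3-(\bm r_1+\bm r_2)/2$. Then $\sum r_{ik}^2=\frac32r_{12}^2+2\lambda^2$. With $n$ and $n'$ quanta in these two modes,
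\begin{equation}
B\langle r_{12}^2\rangle=\frac{4(n+1)}{|q|},\qquad
B\langle\lambda^2\rangle=\frac1{|q'|}+\frac1{2|q|}+\Big|\frac1{q'}+\frac1{2q}\Big|(2n'+1).
\end{equation}
For the neutron the second mode is absent and the last term vanishes. Setting $n=n'=0$ gives $18,21,24,36$. This proves the upper bounds.

For the lower bounds, define $W_L\le W$ by replacing each $r_{ik}$ with $\min(r_{ik},L/\sqrt{eB})$. Then $\|W_L\|=O(B^{-1/2})$. Let $\Pi'=\Pi\otimes|\phi\rangle\langle\phi|$. The operator $T+U$ commutes with $\Pi$ and equals $h$ on its range. By Eq.~(\ref{T}), it is at least $E^0+g_0(1-\Pi')$ for some $g_0>0$ and all large $B$. Positivity of $W_L$ gives
\begin{equation}
W_L\ge(1-\varepsilon)\Pi'W_L\Pi'-\varepsilon^{-1}\|W_L\|(1-\Pi'),
\end{equation}
and the gap $g_0$ absorbs the last term. Equation~(\ref{Y}) applies uniformly for $r\le L/\sqrt{eB}$. Letting $B\to\infty$ and then $\varepsilon\to0$, we obtain
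\begin{equation}
\liminf_{B\to\infty}\frac{M-E^0}{\mu}\ \ge\ \inf\,\langle\min(\mathcal R,L^2)\rangle ,
\end{equation}
where the infimum is over transverse LLL states with the given $j$.

Except for the proton there is only one such state, and $L\to\infty$ finishes the proof. For the proton the states have $n=n'=0,1,\dots$, with $\langle\mathcal R\rangle=21+18n$. The operator $\min(\mathcal R,L^2)$ is diagonal in $n$, because it is invariant under rotations of $\bm r_{12}$ alone. The variable $r_{12}^2$ has a gamma distribution of shape $n+1$, which increases stochastically with $n$. All entries with $n\ge2$ are therefore at least $\langle\min(\frac32eBr_{12}^2,L^2)\rangle_{n=2}$, which tends to $27$. The entries with $n=0,1$ tend to $21$ and $39$. Hence the infimum tends to $21$. \hfill$\Box$

In strong fields we thus have $M_{\rho^+}>M_{\pi^0_d}>M_{\pi^0_u}$ and
\begin{equation}
M_{\Delta^-}>M_n>M_p>M_{\Delta^{++}},\qquad
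(M_{\Delta^-}-M_n):(M_n-M_p):(M_p-M_{\Delta^{++}})\to4:1:1 .
\end{equation}
The ratios do not depend on the quark mass or the string tensions. Expanding the formula of Ref.~\cite{tay15} gives instead equal baryon spacings of order $1/B$, and places $\rho^+$ between the two neutral pions.

\subsection{Binding of two hadrons}

The channels that still grow in Table~\ref{tab} lack a mode of the required sign. Adding a pair $f\bar f$ raises both $d_+$ and $d_-$ by one, so Result~1 already makes their masses bounded. We now show that the new states are bound.

Consider a content $qq\bar q\bar q$, $qqqq\bar q$ or $qqqqqq$ with arbitrary flavors and masses. It can break up only into two hadrons $A$ and $A'$. Let $E_{\rm th}$ be the minimum of $E^0_A+E^0_{A'}$ over all such divisions.

{\bf Result 3.} {\it For each such content there are a number $\delta>0$ and a channel $(j,P)$, both independent of $B$, with the following property. For all large $B$, the channel has a normalizable eigenstate at least $\delta$ below every two-hadron threshold of that content.

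Suppose also that $d_+,d_-\ge1$, and that either $Q\ne0$ or no two constituents are identical. Then the property holds for every $j$, with $P=(-1)^{\bar N+j-S}$, and the number of such eigenstates tends to infinity with $B$.}

{\it Proof.} We first show that $h$ has an even state below $E_{\rm th}$, ignoring statistics. The mechanism is that a one-dimensional interaction of zero mean binds at second order \cite{sim76}. We implement it with a trial function of the kind used by Goldstone and Jaffe \cite{gol92}.

Fix a division that attains $E_{\rm th}$. Let $|c\rangle$ be the color state in which both clusters are singlets, and let $\Phi=\phi_A\phi_{A'}$. Write $h=h_0+I$, where $I$ contains the forces between the clusters. Since $\langle c|F_i\cdot F_k|c\rangle=0$ for $i\in A$ and $k\in A'$, we have $\langle c|I|c\rangle=0$ at every point.

However, $I|c\rangle$ does not vanish identically. Pick $i\in A$ and $k\in A'$, set $z_i=z_k=t>0$, and put all other constituents at the origin. The total cluster charges $F_A$ and $F_{A'}$ annihilate $|c\rangle$, so
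\begin{equation}
I|c\rangle=-\tfrac34\sigma_\parallel t\,[F_i\cdot(F_{A'}-F_k)+(F_A-F_i)\cdot F_k]\,|c\rangle+O(1)
=\tfrac32\sigma_\parallel t\,F_i\cdot F_k|c\rangle+O(1).
\end{equation}
As $\|F_i\cdot F_k|c\rangle\|^2=2/9$, this is nonzero for large $t$. We can therefore choose a smooth, even, compactly supported function $\theta\ge0$ of the relative coordinates such that
\begin{equation}
\beta\equiv\int\theta\,\Phi\,\|I|c\rangle\|^2>0 .
\end{equation}
Set $\xi=-\theta I|c\rangle$. This function is even, and it is orthogonal to $|c\rangle$ at every point.

Let $y$ be the difference of the mean positions of the two clusters. Take $\psi_L=g(y/L)\,\Phi\,|c\rangle$, where $g$ is smooth, even, compactly supported and equal to $1$ near the origin. To find its energy, use
\begin{equation}
\sqrt{m_i^2+p^2}-m_i=\int dt\,\ell_i(t)(1-\cos pt),\qquad
0<\ell_i(t)=\frac{m_iK_1(m_i|t|)}{\pi|t|}\le\frac1{\pi t^2},
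\end{equation}
where $K_1$ is the Bessel function and the bound is attained at $m_i=0$. A shift of $z_i$ by $t$ moves $y$ by some $t_i$ with $|t_i|\le|t|$. It also translates the internal coordinates of one cluster. Let $O_i(t)$ be the overlap of $\Phi$ with this translate, so that $0\le O_i\le1$ and $O_i(t)\to0$ as $|t|\to\infty$. Subtracting the internal energies of the clusters leaves
\begin{align}
\langle\psi_L|h-E_{\rm th}|\psi_L\rangle
&=\frac12\sum_i\int dt\,\ell_i(t)\,O_i(t)\int dy\,\Big|g\Big(\frac{y+t_i}L\Big)-g\Big(\frac yL\Big)\Big|^2\nonumber\\
&\le C\sum_i\int du\,\frac{\min(u^2,1)}{u^2}\,O_i(Lu).
\end{align}
This tends to zero as $L\to\infty$ by dominated convergence, even for massless quarks.

The operator $h_0$ preserves the color state $|c\rangle$, and $g(y/L)=1$ on the support of $\xi$ for large $L$. Therefore $\langle\xi|h-E_{\rm th}|\psi_L\rangle=-\beta$. For $\psi=\psi_L+\varepsilon\xi$ we get
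\begin{equation}
\langle\psi|h-E_{\rm th}|\psi\rangle=o(1)-2\varepsilon\beta+\varepsilon^2\langle\xi|h-E_{\rm th}|\xi\rangle .
\end{equation}
This is negative if we take $\varepsilon$ small and then $L$ large. Thus an even state has mean energy below $E_{\rm th}-3\delta$ for some $\delta>0$.

Next we impose the Pauli principle. The group $\mathcal G$, acting on color and the $z_i$, commutes with $h$. Decomposing $\psi$ gives an irreducible representation $\Gamma$ and an orthonormal multiplet $\psi_a$ of even functions with mean energy below $E_{\rm th}-3\delta$. If transverse LLL states $\chi_a$ form the representation $\Gamma\otimes{\rm sgn}$, then $\Psi=\sum_a\chi_a\psi_a$ is antisymmetric and has the same mean value of $h$.

Such states $\chi_a$ exist. The group $\mathcal G$ acts faithfully on the $b_\alpha^\dagger$, so a generic orbit is free, and polynomials in the $b_\alpha^\dagger$ contain every irreducible representation. Since $\mathcal G$ commutes with $j$, the required one occurs at some $j$. Equation~(\ref{zeta}) with $\zeta=+$ then fixes $P$.

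Under the additional hypotheses it occurs infinitely often at every $j$. For trivial $\mathcal G$ this follows from Eq.~(\ref{jP}) and $d_\pm\ge1$. For $Q\ne0$ we multiply by two $\mathcal G$-invariant polynomials. The creation operator of the dipole mode changes $j$ by $-{\rm sgn}\,Q$. The sum of $(b_\alpha^\dagger)^2$ over the modes of sign ${\rm sgn}\,Q$ changes it by $2\,{\rm sgn}\,Q$. Their powers reach every $j$ in infinitely many degrees.

Equation~(\ref{up}) now gives $M_{j,P}\le E_{\rm th}-2\delta$ for large $B$. Under the additional hypotheses, the same bound on $H$ holds on a subspace of any prescribed dimension once $B$ is large enough. Equation~(\ref{low}) shows that every two-hadron threshold exceeds $E_{\rm th}-\delta$ for large $B$, whatever the momenta and quantum numbers of the hadrons. The Appendix shows that the spectrum below $E_{\rm th}-\delta$ is discrete. The min-max principle completes the proof. \hfill$\Box$

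The binding does not rely on the spurious long-range van der Waals force of additive color models. The confining part of $I|c\rangle$ vanishes whenever the clusters occupy disjoint intervals in $z$.

All the growing channels of Table~\ref{tab} have $|j-S|=1$. Adding a pair leaves $S$ unchanged and raises $\bar N$ by one, so their parity is exactly the one required by Result~3. In the charged channels the pair may have any flavor. In the neutral ones we add $u\bar u$, which leaves no identical constituents. For large $B$ and some $\delta>0$, the lowest energies with one pair included obey
\begin{align}
M_{\pi^+}&\le M_{\rho^+}+M_{\pi^0}-\delta, & M_{K^+}&\le M_{K^{*+}}+M_{\pi^0}-\delta,\nonumber\\
M_{\Sigma^-}&\le M_{\Sigma^{*-}}+M_{\pi^0}-\delta, & M_{\Xi^-}&\le M_{\Xi^{*-}}+M_{\pi^0}-\delta,\nonumber\\
M_{\rho^0,\omega}&\le M_{\pi^0_d}+M_{\pi^0_u}-\delta, & M_{K^{*0}}&\le M_{K^0}+M_{\pi^0_u}-\delta,\nonumber\\
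M_{\phi}&\le M_{\eta_s}+M_{\pi^0_u}-\delta. && \label{final}
\end{align}
Here $\pi^0$ is either $\pi^0_u$ or $\pi^0_d$, and $\eta_s=s\bar s$. The masses on the right are valence masses, all of which have finite limits. These upper bounds survive any coupling between the valence and one-pair sectors, because the trial states lie entirely in the latter.

\section{Summary and Discussion}

We have determined the strong-field growth of every channel of an interacting relativistic quark model. A mass grows as $\sqrt{eB}$ only if the guiding centers cannot supply the required angular momentum. Among the baryons of Table~\ref{tab}, this leaves only $\Sigma^-$ and $\Xi^-$. One additional pair removes the growth in these two channels and in all the meson channels, and the resulting states are bound. Within the model, the lowest $\pi^+$ and $K^+$ states are therefore not in the scattering regime of Ref.~\cite{koj26b} once the field is strong enough.

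The contrast between Table~\ref{tab} and Eq.~(\ref{final}) agrees qualitatively with that between quenched and dynamical simulations, as Ref.~\cite{koj26b} anticipated. The baryon results suggest a separate lattice test that needs no sea quarks. The lowest $\Delta^0$ level with $j=-3/2$ and the lowest $\Delta^+$ level with $j=3/2$ should saturate. Their wave functions have one transverse and one longitudinal orbital excitation, so operators with two derivatives should couple to them better than local ones. The $\pi^+$ channel should also develop an increasing number of levels below the $\rho^+\pi^0$ threshold.

The results have definite limits. They are not theorems about QCD. We have not computed $\delta$ or the field at which binding sets in, and we have proved that the pion energy is bounded but not that it decreases. The model omits chiral dynamics, the dressing of the threshold hadrons by pairs, electromagnetic forces between quarks, and unsmeared short-distance singularities. Its string tensions are fixed, whereas on the lattice they depend on the field \cite{del21}. A quantitative comparison near $eB\sim1\ {\rm GeV}^2$ will require these effects.

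\appendix*
\section{Discreteness below threshold}

We show that, for the contents of Result~3 and large $B$, the essential spectrum of $H$ lies at or above $E_{\rm th}-\delta$. Distances are measured with the norm $v$.

{\it Confinement.} Fix a small $\varepsilon$, and suppose that no pair distance lies in $[\varepsilon s_0,2s_0]$. The constituents then form groups of diameter below $\varepsilon s_0$, separated by more than $2s_0$. For $s_0\le s\le2s_0$, the integrand of Eq.~(\ref{pos}) is the sum of the color Casimirs of the groups, up to $O(\varepsilon^2)$. A group of nonzero triality has Casimir at least $4/3$. If there is such a group, then $V\ge3c_0s_0/8-C$.

There are at most 15 pair distances, so one of any 16 disjoint intervals of this form contains none of them. Hence there is a length $L_0$ such that $V\ge E_{\rm th}$, except when the whole system, or each cluster of some division $A|A'$, has diameter below $L_0$.

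{\it Localization.} Take $R\gg L>L_0$. Choose a partition of unity $\vartheta_0^2+\vartheta_\infty^2+\sum_A\vartheta_A^2=1$ in the relative coordinates, with gradients $O(1/L)$, such that:
\begin{itemize}
\item $\vartheta_0$ has compact support;
\item $V\ge E_{\rm th}$ on the support of $\vartheta_\infty$;
\item on the support of $\vartheta_A$, the clusters $A$ and $A'$ have diameters at most $2L$, and their separation $\bm X$ has length at least $R$.
\end{itemize}
Let $T_i$ be one term of $T$. We have $\sum_a\vartheta_aT_i^2\vartheta_a=T_i^2+\sum_a|\nabla_i\vartheta_a|^2$. As in Ref.~\cite{len10}, operator concavity and monotonicity of the square root then give $\sum_a\vartheta_aT\vartheta_a\le T+C/L$.

On the support of $\vartheta_A$,
\begin{equation}
V=V_A+V_{A'}+\tfrac34F_A^2\,v(\bm X)+V',
\end{equation}
where $V_A$ and $V_{A'}$ carry the singlet color factors, $\|V'\|=O(L)$, and $\langle c|V'|c\rangle=0$. Since $F_A^2\ge3$ on color states orthogonal to $|c\rangle$, it follows that $V\ge V_A+V_{A'}-O(L^2/R)$. Equation~(\ref{low}), applied to both clusters, gives $T+V_A+V_{A'}\ge E_{\rm th}-\delta/2$ for large $B$. Taking first $L$ and then $R$ large, we find
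\begin{equation}
H\ge E_{\rm th}-\delta-C\vartheta_0^2 . \label{ess}
\end{equation}

{\it Compactness.} A bound on $T$ restricts the $p_{iz}$ and allows only finitely many cyclotron states. The function $\vartheta_0$ restricts the $z_{ik}$. It also has Gaussian-decaying expectation values in coherent states of the $b_\alpha$, because displacing any combination of internal modes changes some $\bm r_{ik}$. The product of $\vartheta_0$ with a spectral projection of $T$ on a bounded interval is therefore Hilbert-Schmidt. Since $V\ge-C$, every orthonormal sequence $\Psi_n$ of bounded energy has $\|\vartheta_0\Psi_n\|\to0$. Equation~(\ref{ess}) and Weyl's criterion prove the claim.

\end{document}
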